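\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\title[The order of normality of $\alpha$-continued fractions]{The order of normality of $\alpha$-continued fractions and the bifurcation set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A number which is normal for one of Nakada's maps $G_\alpha$ is known to be normal for all of them. We determine exactly how much of the speed of equidistribution survives a change of parameter. For $\alpha<\beta$, a discrepancy $N^{-s}$ for $G_\beta$ gives a discrepancy $N^{-s(1-d)+o(1)}$ for $G_\alpha$, where $d$ is the Hausdorff dimension of the part of the bifurcation set between $\alpha$ and $\beta$. This is best possible for all $\alpha$, $\beta$ and $s$. In particular, $G_\alpha$ and the Gauss map give the same exponent to every number if and only if $\alpha\ge 0.386749\ldots$. We also show that there are numbers with discrepancy at most $(\log N)^{5+o(1)}/N$ for all $0<\alpha\le1$ at once, while no number has discrepancy $o((\log N)^2/N)$ for all $\alpha$.
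\end{abstract}
\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{{\it MSC2020:} Primary 11K50, 11K38; Secondary 11K16, 37E05, 37C45.}
\footnote[0]{{\it Keywords:} $\alpha$-continued fractions, normal numbers, discrepancy, matching, Hausdorff dimension.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section{Introduction}
The aim of this paper is to find out how the quality of a normal number depends on the continued fraction algorithm used to expand it. We first recall the algorithms in question.

Every irrational $t\in(0,1)$ has a \emph{regular continued fraction} (RCF) expansion $t=[0;a_1,a_2,\ldots]$. Its digits are shifted by the \emph{Gauss map} $G(t)=\frac1t-\lfloor\frac1t\rfloor$, which preserves the measure $d\mu=\frac{dt}{(1+t)\log2}$. The \emph{Farey map} $F$, given by $F(t)=\frac t{1-t}$ for $t<\frac12$ and $F(t)=\frac{1-t}t$ otherwise, performs one step of $G$ in $a_1$ small steps.

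In 1981 H.~Nakada~\cite{N} introduced the \emph{$\alpha$-continued fraction maps}
\[
G_\alpha(y)=\frac1{|y|}-\Big\lfloor\frac1{|y|}+1-\alpha\Big\rfloor ,\qquad y\in[\alpha-1,\alpha),\ y\ne0,
\]
with $G_1=G$. For each $0<\alpha\le1$ the map $G_\alpha$ has a unique absolutely continuous invariant probability measure $\mu_\alpha$, and this measure is ergodic; see~\cite{LM}. For an irrational number $x$, let $x_\alpha\in[\alpha-1,\alpha)$ be congruent to $x$ modulo $1$. The \emph{discrepancy} of its orbit is
\[
D_N^\alpha(x)=\sup_B\Big|\frac1N\#\{0\le n<N: G_\alpha^n(x_\alpha)\in B\}-\mu_\alpha(B)\Big| ,
\]
where $B$ runs over all intervals. The number $x$ is \emph{$\alpha$-normal} if $D_N^\alpha(x)\to0$. We call
\[
e_\alpha(x)=\liminf_{N\to\infty}\frac{-\log D_N^\alpha(x)}{\log N}\in[0,1]
\]
its \emph{order of normality}.

In 2000 C.~Kraaikamp and Nakada~\cite{KN} proved that the set of $\alpha$-normal numbers is the same for all $\frac12\le\alpha\le1$. Small parameters need a different argument, since the $\alpha$-convergents are then no longer RCF-convergents. In 2024 K.~Dajani, Kraaikamp, Nakada and R.~Natsui~\cite{DKNN} extended the result to all $0<\alpha\le1$, using the natural extensions of $\alpha$-Farey maps. Other equivalences of this kind are due to J.~Vandehey~\cite{V1,V2}. These theorems compare limits, and they give no rates.

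For expansions in an integer base, rates have a long history. In 1955 N.~M.~Korobov~\cite{Ko} asked how small the discrepancy of a normal number can be. By a theorem of W.~M.~Schmidt~\cite{S} it is never $o(\log N/N)$. M.~B.~Levin~\cite{Le} constructed a number with discrepancy $O((\log N)^2/N)$; see also~\cite{HL}. Y.~Bugeaud asked what can be achieved in all bases at once. This question is recorded in~\cite{ABSS}, where the bound $O(N^{-1/2})$ is obtained. For numbers which are normal in all bases and for the RCF, see~\cite{BY,Sc}.

Our first result is that the order of normality, unlike normality itself, does depend on $\alpha$, and that the dependence is governed by matching. After the work of Nakada and Natsui~\cite{NN}, C.~Carminati and G.~Tiozzo~\cite{CT1} described the intervals of parameters on which the orbits of $\alpha$ and $\alpha-1$ match. Their complement is the \emph{bifurcation set} $\cE$. By~\cite{BCIT} it is given, apart from the point $0$, by the first of the formulas
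\begin{align*}
\cE&=\{t: G^n(t)\ge t\text{ for all }n\ge0\},\\
K_\alpha&=\{t:G^n(t)\ge\alpha\text{ for all }n\ge0\},
\end{align*}
where $t$ runs over the irrational numbers in $(0,1)$. We take these formulas as definitions. For $\alpha\neq\beta$ we put
\[
d(\alpha,\beta)=\dim\{t\text{ between $\alpha$ and $\beta$}: G(t)\in K_\alpha\}.
\]
Here $\dim$ is Hausdorff dimension, and $\dim\emptyset=0$. We have $d(\alpha,\beta)<1$, as the digits in $K_\alpha$ are bounded. We show that
\begin{equation}\label{eq:main}
e_\alpha(x)\ge\big(1-d(\alpha,\beta)\big)e_\beta(x)\qquad\text{for every irrational }x,
\end{equation}
and that
\[
d(\alpha,\beta)=\dim\big(\cE\cap[\alpha,\beta]\big)\qquad\text{for }\alpha<\beta .
\]
Moreover, \eqref{eq:main} and the same inequality with $\alpha$ and $\beta$ exchanged are the \emph{only} relations between $e_\alpha(x)$ and $e_\beta(x)$. It follows that $e_\alpha=e_1$ identically if and only if
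\[
\alpha\ge\alpha_*=[0;2,1,1,2,2,2,1,1,2,1,1,\ldots]=0.386749\ldots,
\]
where the digits form the fixed word of the substitution $1\mapsto2$, $2\mapsto211$. This number appeared in~\cite{CMPT} as the limit of a period doubling cascade of matching intervals. So the difficulty met for small parameters in~\cite{DKNN} reflects a real change of behaviour.

Our second result concerns the questions of Korobov and Bugeaud for the whole family $(G_\alpha)$. There are uncountably many algorithms here, and by the first result a small discrepancy for one of them does not carry over to the others. Nevertheless, there is a set of dimension $1$ of numbers $x$ with
\[
D_N^\alpha(x)=O\big((\log N)^5(\log\log N)^2/N\big)\qquad\text{for all }0<\alpha\le1 .
\]
On the other hand, for \emph{every} irrational $x$ there is an $\alpha$ with $D_N^\alpha(x)\ge c(\log N)^2/N$ infinitely often. Thus Schmidt's order cannot be attained for the family, and Levin's order is a lower bound. We do not determine the exact power of $\log N$, which lies between $2$ and $5$.

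In \S2 we express all $G_\alpha$-orbits through the RCF-orbit. In \S3 we prove \eqref{eq:main} and identify $d(\alpha,\beta)$. In \S4 we construct orbits with prescribed statistics, and in \S5 we use them to show that \eqref{eq:main} is sharp. The threshold $\alpha_*$ and the two bounds for the whole family are treated in \S6.

\section{Basic properties of the $G_\alpha$-orbits, $0<\alpha\le1$}
For a word $u$ of $|u|$ positive integers, let $I_u$ be the interval of numbers whose RCF-expansion begins with $u$, and let $|I_u|$ be its length. We use the following standard facts, in which all constants are absolute; see~\cite{IK}.
\begin{itemize}
\item[(G1)] We have $\mu(I_u)\asymp|I_u|\le2^{1-|u|}$ and $\mu(I_{uv})\asymp\mu(I_u)\mu(I_v)$. On $I_u$ we have $|(G^{|u|})'|\asymp|I_u|^{-1}$.
\item[(G2)] There is a $\vartheta<1$ such that $\mu(A\cap B)=\mu(A)\mu(B)(1+O(\vartheta^n))$ whenever the digits which determine $A$ precede those which determine $B$ by at least $n$ places.
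\item[(G3)] The $\mu$-probability that $n$ consecutive digits are all at most $1/\alpha$ does not exceed $(1-c\alpha)^n$, for some $c>0$.
\end{itemize}
Other implied constants may depend on the parameters, unless we say otherwise. In this section they depend only on a lower bound for $\alpha$. We write $\one[\,\cdot\,]$ for the indicator of a condition.

Fix an irrational $x$, and put $t_n=G^n(x-\lfloor x\rfloor)=[0;a_{n+1},a_{n+2},\ldots]$. Define $\chi_n^\alpha\in\{0,1\}$ by
\begin{equation}\label{eq:rec}
\chi_0^\alpha=1,\qquad \chi_{n+1}^\alpha=1-\chi_n^\alpha\,\one[t_n\ge\alpha].
\end{equation}
Unfolding this recursion gives
\begin{equation}\label{eq:alt}
\chi_n^\alpha=\sum_{r=0}^n(-1)^r\,\one[t_{n-1},\ldots,t_{n-r}\ge\alpha],
\end{equation}
where the term $r=0$ equals $1$. The next proposition is a form of the description of $\alpha$-expansions by singularizations and insertions; compare~\cite{Kr,KSS,DKNN}.

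\begin{prop}\label{prop:orbit}
The $G_\alpha$-orbit of $x_\alpha$ is obtained by running through the indices $n$ with $\chi_n^\alpha=1$ and writing down
\[
\begin{cases}
t_n,&\text{if }t_n<\alpha;\\
t_n-1,\ F(t_n)-1,\ \ldots,\ F^{a_{n+1}-1}(t_n)-1,&\text{if }t_n\ge\alpha .
\end{cases}
\]
\end{prop}

\begin{proof}
The point $G_\alpha(y)$ is the representative of $1/|y|$ modulo $1$ in $[\alpha-1,\alpha)$. If $t<\alpha$, then $G_\alpha(t)\equiv G(t)$. If $t\ge\alpha$, then $G_\alpha(t-1)\equiv t/(1-t)$. For $t<\frac12$ this is $F(t)$, which is again at least $\alpha$. For $t>\frac12$ it is $1/G(t)\equiv G^2(t)$. So the index after $n$ is $n+1$ if $t_n<\alpha$, and $n+2$ otherwise, as in~\eqref{eq:rec}.
\end{proof}

All measures in this section and the next are carried by the irrational numbers. For a signed measure $\sigma$ we put $\|\sigma\|=\sup_B|\sigma(B)|$, where $B$ runs over all intervals, single points included. We define
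\[
L_\alpha\sigma=G_*\big(\sigma|_{[\alpha,1)}\big),\qquad \nu_\alpha=\sum_{r\ge0}(-L_\alpha)^r\mu .
\]
Only finitely many branches of $G$ meet $[\alpha,1)$, so $\|L_\alpha\sigma\|\ll\|\sigma\|$. The series converges by (G3), and the measures $L_\alpha^r\mu$ decrease with $r$. Hence
\[
(1+L_\alpha)\nu_\alpha=\mu,\qquad \mu\ll\mu-L_\alpha\mu\le\nu_\alpha\le\mu ,
\]
where $\ll$ denotes an inequality up to a constant factor. We shall also need
\begin{equation}\label{eq:nudiff}
\nu_\alpha-\nu_\beta=\sum_{r\ge0}(-L_\alpha)^r(L_\beta-L_\alpha)\nu_\beta .
\end{equation}
Now put
\[
E_N^\alpha=\sum_{n<N}\chi_n^\alpha\,\delta_{t_n}-N\nu_\alpha,\qquad \Delta_N^\alpha=\max_{n\le N}\|E_n^\alpha\| .
\]
For $N\ge1$ we have $\|E_N^\alpha\|\ge1$, because of the atom at $t_0$. From~\eqref{eq:rec} we get
\begin{equation}\label{eq:key}
(1+L_\alpha)E_N^\alpha=E_N^1+(1-\chi_N^\alpha)\delta_{t_N},\qquad\text{and so}\quad \|E_N^1\|\ll\|E_N^\alpha\| .
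\end{equation}

\begin{lem}\label{lem:compare}
There is a constant $C$ such that
\[
\max_{M\le N}MD_M^\alpha(x)\le C\Delta_{2N}^\alpha,\qquad \Delta_N^\alpha\le C\max_{M\le CN}MD_M^\alpha(x).
\]
In particular, $1-e_\alpha(x)=\limsup_{N\to\infty}\log\Delta_N^\alpha/\log N$.
\end{lem}

\begin{proof}
Let $R$ be the operator on measures which replaces $\delta_t$ by the sum of the unit masses at the points listed for $t$ in Proposition~\ref{prop:orbit}. Then $\|R\sigma\|\ll\|\sigma\|$. We can also recover $\sigma$ from $R\sigma$. On $(0,\alpha)$ the two measures agree. If $\tau$ is the part of $R\sigma$ on $[\alpha-1,0)$, translated by $1$, then $\sigma|_{[\alpha,1)}=\tau-F_*(\tau|_{(0,1/2)})$. Thus $\|R\sigma\|\asymp\|\sigma\|$.

Let $M$ be the number of points written down for the indices $n<N$. Then $N/2\le M\le N/\alpha$, and $M$ grows by at most $1/\alpha$ when $N$ grows by $1$. By~\eqref{eq:alt}, (G3) and the ergodic theorem, $\|E_N^\alpha\|=o(N)$ for a.e.\ $x$. Hence $R\nu_\alpha=c_\alpha\mu_\alpha$ for a constant $c_\alpha\asymp1$, and
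\[
RE_N^\alpha=\sum_{j<M}\delta_{G_\alpha^j(x_\alpha)}-Nc_\alpha\mu_\alpha .
\]
The total mass shows that $|M-Nc_\alpha|\ll\|E_N^\alpha\|$, so $MD_M^\alpha\ll\|E_N^\alpha\|$.

Conversely, $E_N^\alpha+(N-M/c_\alpha)\nu_\alpha$ has norm $O(MD_M^\alpha)$. We apply $1+L_\alpha$ and take the total mass. By~\eqref{eq:key} this gives $|N-M/c_\alpha|\ll MD_M^\alpha$, and therefore $\|E_N^\alpha\|\ll MD_M^\alpha$.
\end{proof}

\section{The passage from $G_\beta$ to $G_\alpha$}
Fix $\alpha\ne\beta$. Let $J$ be the open interval between them, and write $d=d(\alpha,\beta)$. A difference between $\chi^\alpha$ and $\chi^\beta$ arises when the orbit visits $J$, and it can last only while the orbit stays above $\alpha$. So we put $P=\{\alpha\}\cup\{1/a: 1\le a\le1/\min(\alpha,\beta)\}$ and
\[
U_1=G(J\setminus P),\qquad U_{n+1}=G\big((U_n\cap(\alpha,1))\setminus P\big),\qquad U=\bigcup_{n\ge1}U_n .
\]

\begin{lem}\label{lem:U}
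The open set $U$ has finitely many components.
\end{lem}

\begin{proof}
Consider the components of $U_1$, and those components of $U\setminus P$ which have an endpoint in $P$. They are finite in number; let $\delta>0$ be their least length. We show by induction that each point of $U_n$ lies in a component of $U$ of length at least $\delta$. Let $t\in(U_n\cap(\alpha,1))\setminus P$, and let $W$ be its component in $U\setminus P$. Either $W$ has an endpoint in $P$, or $W$ is a component of $U$. In both cases $|W|\ge\delta$. Then $G(W)\subset U$ is an interval of length at least $\delta$ which contains $G(t)$.
\end{proof}

Let $\cL$ be the set of words $u$ for which some irrational $t\in U\cap I_u$ satisfies $t,G(t),\ldots,G^{|u|-1}(t)>\alpha$. It is closed under taking subwords. Let $X$ be the compact $G$-invariant set of numbers all of whose initial words lie in $\cL$. Up to countable sets,
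\[
U\cap K_\alpha\subset X\subset\overline U\cap K_\alpha .
\]
The set $U\cap K_\alpha$ contains the image of $\{t\in J:G(t)\in K_\alpha\}$, and it is contained in the union of all forward images of this set. By Lemma~\ref{lem:U} we conclude that $\dim X=d$.

For an invariant probability measure $\lambda$ on $X$, let $H(\lambda)$ be its entropy and $\Lambda(\lambda)=\int\log|G'|\,d\lambda>0$. If $\lambda$ is ergodic, every set of full measure has dimension at least $H(\lambda)/\Lambda(\lambda)$. This follows from (G1) and the Shannon--McMillan--Breiman theorem; see~\cite[\S14]{Bi}.

\begin{lem}\label{lem:count}
For $s>d$ the series $\sum_{u\in\cL}|I_u|^s$ converges. For $0<s<d$ there is an ergodic measure $\lambda$ on $X$ with $H(\lambda)\ge s\Lambda(\lambda)$.
\end{lem}

\begin{proof}
Suppose that the series diverges for some $s>0$. Then its terms with $|u|=n$ have sum at least $n^{-2}$ for infinitely many $n$. For such $n$, give the points $[0;u,1,1,\ldots]$ probabilities proportional to $|I_u|^s$, and average over the first $n$ iterates of $G$. Any weak limit $\lambda$ is invariant, and it is carried by $X$ because $\cL$ is closed under taking subwords. By (G1) and Misiurewicz's proof of the variational principle~\cite[Theorem 9.10]{W}, we have $H(\lambda)\ge s\Lambda(\lambda)$. Some ergodic component satisfies the same inequality, and so $s\le\dim X=d$. This proves the first statement. For the second, note that convergence of the series implies $\dim X\le s$.
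\end{proof}

\begin{thm}\label{thm:transfer}
For every irrational $x$ we have $e_\alpha(x)\ge(1-d(\alpha,\beta))e_\beta(x)$. More precisely, if $s>d$ and no $t_n$ equals $\alpha$ or $\beta$, then
\begin{equation}\label{eq:transfer}
\frac{\|E_N^\alpha\|}{N}\ll_s\Big(\frac{\|E_N^\beta\|}{N}\Big)^{1-s}\qquad\text{for all }N\ge1 .
\end{equation}
\end{thm}

\begin{proof}
Put $\sigma=E_N^\alpha-E_N^\beta$, $\Delta=\|E_N^\beta\|$ and $\epsilon=\Delta/N$. By~\eqref{eq:key},
\[
\rho:=(1+L_\alpha)\sigma=(L_\beta-L_\alpha)E_N^\beta+(\chi_N^\beta-\chi_N^\alpha)\delta_{t_N},
\]
so $\|\rho\|\ll\Delta$. If $\chi_{n+1}^\alpha\neq\chi_{n+1}^\beta$, then either $t_n\in J$, or else $t_n>\alpha$ and $\chi_n^\alpha\ne\chi_n^\beta$. By induction, $t_{n+1}\in U$. Together with~\eqref{eq:nudiff} this shows that $\sigma$ is carried by $U$. Moreover, for any interval $B$,
\begin{equation}\label{eq:small}
|\sigma(B)|\le\#\{n<N:t_n\in B\}+N\mu(B)\ll\Delta+N|B| .
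\end{equation}

Given an interval $B$ and a word $u$, consider the interval
\[
B_u=\{t\in I_u:\ t,\ldots,G^{|u|-1}(t)>\alpha,\ G^{|u|}(t)\in B\}.
\]
The equation $\sigma=\rho-L_\alpha\sigma$ gives
\[
\sigma(B_u)=\rho(B_u)-\sum_{a\le1/\alpha}\sigma(B_{au}).
\]
Starting from the empty word, we apply this identity as long as $u\in\cL$ and $|I_u|\ge\epsilon$. By Lemma~\ref{lem:count} it is applied $O(\epsilon^{-s})$ times. Each term $\rho(B_u)$ is $O(\Delta)$. A remaining term $\sigma(B_u)$ vanishes if $u\notin\cL$, and it is $O(\Delta)$ by~\eqref{eq:small} if $|I_u|<\epsilon$. Hence $\|\sigma\|\ll\Delta\epsilon^{-s}$, which proves~\eqref{eq:transfer}.

The inequality for the orders now follows from Lemma~\ref{lem:compare}, once we remove the condition on the $t_n$. If $x$ has bounded digits, then $e_\beta(x)=0$ by~\eqref{eq:key}. Otherwise the $t_n$ are distinct. We choose $n_0$ after all visits to $\alpha$ and $\beta$, with $t_{n_0-1}<\min(\alpha,\beta)$. Replacing $x$ by $t_{n_0}$ changes $\Delta_N^\alpha$ and $\Delta_N^\beta$ by bounded amounts.
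\end{proof}

Since $d<1$, the proof also gives back the theorem of~\cite{DKNN} that $\beta$-normality implies $\alpha$-normality.

Next we identify the exponent. The case $\beta=1$ is due to Carminati and Tiozzo~\cite{CT2}. The second half of the proof follows the horseshoe construction of A.~Katok~\cite{Ka}.

\begin{thm}\label{thm:bif}
For $\alpha<\beta$ we have $d(\beta,\alpha)\le d(\alpha,\beta)=\dim(\cE\cap[\alpha,\beta])$.
\end{thm}

\begin{proof}
The first inequality holds because $K_\beta\subset K_\alpha$. Put $\cE'=\cE\cap[\alpha,\beta]$. Then $\cE'\subset K_\alpha$, so $\dim\cE'\le d$. Let $0<s<d$, and take $\lambda$ from Lemma~\ref{lem:count}. It has positive entropy and therefore no atoms. We show that $\dim\cE'\ge s$.

\emph{Case (a): $\lambda(J)=0$.} Then $\lambda$-a.e.\ $y$ lies in $U$, and its orbit stays above $\beta$. We have $y=G^n(t)$ for some $t\in J$ whose intermediate iterates exceed $\alpha$. The smallest of $t,\ldots,G^{n-1}(t)$ lies in $\cE'$. So $\lambda$ is carried by $\bigcup_nG^n(\cE')$, and $\dim\cE'\ge s$.

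\emph{Case (b): $\lambda(J)>0$.} We pass to the two-sided digit process. Given the past digits $\ldots,a_{-1},a_0$, the set of $y$ with
\[
[0;a_{-j},\ldots,a_{-1},a_0+y]\ge\alpha\quad\text{for all }j\ge0
\]
is an interval. It carries the conditional law of $t_0$, and this law has no atoms since $\lambda$ is ergodic with positive entropy. So $t_0$ is almost surely an interior point. Hence there are a word $v$ with $I_v\subset J$ and an event $A$ of positive probability on which $t_0\in I_v$ and $I_v$ lies in that interval.

Write $H=H(\lambda)$ and $\Lambda=\Lambda(\lambda)$, and let $\eta>0$. We use recurrence, the ergodic theorem and the Shannon--McMillan--Breiman theorem. For arbitrarily large $n$ they give a set $\mathcal W$ of at least $e^{n(H-\eta)}$ words $u$ of length $n$, with $|I_u|\ge e^{-n(\Lambda+\eta)}$, each of which is read along an orbit segment from $A$ to $A$. Every such word begins with $v$. By the choice of $A$, all infinite concatenations of words of $\mathcal W$ lie in $K_\alpha\cap J$.

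Let $Y$ be the compact set of all iterates of these concatenations, and let $\kappa=\min Y$, so that $\alpha\le\kappa<\beta$. Remove from $\mathcal W$ the at most $n$ words which occur in the expansion of $\kappa$ starting at one of its first $n$ digits. The remaining words define a set $Y'$ in the same way. We have $\kappa\notin Y'$, so $\min Y'>\kappa$.

Take a long initial word of $\kappa$ which ends at the end of a word of $\mathcal W$, and follow it by any concatenation $y$ of the remaining words. The resulting point lies in $Y$, and it is smaller than $\beta$ and than $\min Y'$. Its orbit therefore attains its minimum before reaching $y$, at a point of $\cE'$. Thus all such $y$ lie in $\bigcup_jG^j(\cE')$. By (G1) they form a set of dimension at least $(H-2\eta)/(\Lambda+2\eta)$ when $n$ is large. We let $\eta\to0$.
\end{proof}

\section{The construction of evenly distributed orbits}
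In this section all constants are absolute. We start with a balancing lemma. Its feedback rule and its proof are those of the self-balancing walk of R.~Alweiss, Y.~Liu and M.~Sawhney~\cite{ALS}. Such rules have been used to thin independent random points; see~\cite{DFGR,EJJ}.

Let $\mathcal S$ consist of two copies of a square, each divided into $2^k\times2^k$ cells, where $k\ge2$. A \emph{grid rectangle} is a rectangle in one copy which is a union of cells.

\begin{lem}\label{lem:balance}
Let $T\le2^k$. For $1\le j\le T$, let $P_j$ be a probability measure on a countable set, and for each point $b$ of this set let $\zeta_j(b)$ be a positive measure on $\mathcal S$ of mass at most $K$. Then there are random points $b_1,\ldots,b_T$ with the following properties. The law of $b_j$, given the earlier points, is at most $2P_j$. With probability at least $1-2^{-k}$,
\[
\sum_{i\le j}\Big(\zeta_i(b_i)-\int\zeta_i\,dP_i\Big)(R)=O(Kk^3)
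\]
for all $j\le T$ and all grid rectangles $R$.
\end{lem}

\begin{proof}
We use Euclidean space with one coordinate for each dyadic grid rectangle. Let $V_j(b)$ be the vector of the values of $\zeta_j(b)-\int\zeta_j\,d P_j$, divided by $2K(k+1)$. A cell lies in $(k+1)^2$ dyadic rectangles. So $V_j(b)$ lies in the absolutely convex hull of $2\cdot4^k$ unit vectors, one for each cell. A grid rectangle $R$ is a disjoint union of at most $4k^2$ dyadic ones. So the sum in the statement equals $O(Kk^2)\langle\theta_R,w_j\rangle$, where $\theta_R$ is a unit vector and $w_j=\sum_{i\le j}V_i(b_i)$. Let $\Theta$ consist of all these unit vectors and their negatives. Then $\#\Theta\le2^{4k+3}$.

Put $c=48k$. Let $\mathcal A_j$ be the event that $\langle\theta,w_i\rangle\le c$ for all $\theta\in\Theta$ and $i\le j$. On $\mathcal A_{j-1}$ we choose $b_j$ with the law
\[
\big(1-\langle w_{j-1},V_j\rangle/c\big)P_j .
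\]
The density lies in $[0,2]$ and has mean $1$. Outside $\mathcal A_{j-1}$ we use $P_j$.

Let $\Sigma$ be the covariance matrix of $V_j$ under $P_j$, so that $0\le\Sigma\le I$. Let $|\theta|\le1$. Since $e^y\le1+y+y^2$ for $|y|\le1$, on $\mathcal A_{j-1}$ we have
\[
\mathbb E\big[e^{\langle\theta,w_j\rangle}\mid b_1,\ldots,b_{j-1}\big]\le\exp\big(\langle\theta',w_{j-1}\rangle+2\langle\theta,\Sigma\theta\rangle\big),\qquad \theta'=\theta-\Sigma\theta/c .
\]
Also $|\theta'|^2\le|\theta|^2-\langle\theta,\Sigma\theta\rangle/c$. By induction on $j$,
\[
\mathbb E\big[e^{\langle\theta,w_j\rangle}\one_{\mathcal A_{j-1}}\big]\le e^{2c|\theta|^2}.
\]
We apply this to the vectors of $\frac14\Theta$. It shows that $\mathcal A_T$ fails with probability at most $T\,\#\Theta\,e^{-c/8}\le2^{-k}$.
\end{proof}

Now let $m$ be a large integer, and put
\[
h=\lceil m\log m\rceil,\qquad \ell=4h,\qquad T=2^m .
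\]
We shall build a word $b_0b_1\cdots b_{2T}$ out of \emph{blocks} $b_j\in\N^\ell$. Put $\bar t_n=[0;a_{n+1},\ldots,a_{n+h}]$ and
\begin{equation}\label{eq:phi}
\phi_n(\alpha,\gamma)=\sum_{r=0}^{h-1}(-1)^r\,\one[\bar t_{n-1},\ldots,\bar t_{n-r}\ge\alpha]\,\one[\bar t_n<\gamma].
\end{equation}
This is a local version of $\chi_n^\alpha\one[t_n<\gamma]$. It depends only on the \emph{window} of digits $a_{n-h+1},\ldots,a_{n+h}$.

By (G1) there is a $c_0>0$ such that a block $b$ has probability at least $c_0\mu(I_b)$ under $\mu$, whatever its two neighbouring blocks are. A \emph{perturbation} is a function $\pi$ on $\N^\ell$ with
\[
\sum_b\pi(b)=0,\qquad |\pi(b)|\le c_0\mu(I_b).
\]
For odd $j$ we put
\[
\Pi_j(\alpha,\gamma)=\sum_b\pi(b)\sum_n\phi_n(\alpha,\gamma).
\]
Here $n$ runs over the indices whose window meets the $j$-th block, and $\phi_n$ is computed with $b$ in the place of $b_j$. So $\Pi_j$ depends only on $\pi$, $b_{j-1}$ and $b_{j+1}$.

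\begin{prop}\label{prop:word}
For every perturbation $\pi$ there is a random word $b_0\cdots b_{2T}$ with the following properties.
\begin{itemize}
\item[($i$)] Any $q$ of the blocks take prescribed values $u_1,\ldots,u_q$ with probability at most $C^q\prod_i\mu(I_{u_i})$.
\item[($ii$)] With probability at least $1-2^{1-m}$ the following holds. If the word follows the $N_0$-th digit of $x$, then
\[
\big(E_{N_0+j\ell}^\alpha-E_{N_0}^\alpha\big)\big([0,\gamma)\big)=\sum_{i<j,\ i\text{ odd}}\Pi_i(\alpha,\gamma)+O(h^2m^3)
\]
for all $j\le2T+1$, all $(\log m)^{-1/2}\le\alpha\le1$ and all $\gamma\in[0,1]$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\mathcal S$ be two copies of $[0,2]^2$, and take $k=4m$. Let $\xi_n$ be the sum, over $0\le r<h$, of unit masses at the points
\begin{equation}\label{eq:points}
\big(\min(\bar t_{n-1},\ldots,\bar t_{n-r}),\ \bar t_n\big),
\end{equation}
where $\min\emptyset=2$. We place the point in the first copy for even $r$, and in the second for odd $r$. Then $\phi_n(\alpha,\gamma)$ is the difference of the masses of $[\alpha,2]\times[0,\gamma)$ in the two copies. Let $\bar\xi$ be the mean of $\xi_n$ under $\mu$. Sums over $n$ below run over the first $j$ blocks. We freely omit $O(\ell)$ indices at the two ends, at a cost of $O(h^2)$.

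\emph{Step 1: the even blocks.} Given the even blocks, let $Q_i$ be the law of the odd block $b_i$ under $\mu$, conditioned on its two neighbours. Let $\xi_n^*$ be the mean of $\xi_n$ when the odd blocks have these laws. A window meets at most one odd block. If the window is centred within $2h$ places of an even block, it ends at least $h$ places away from every other even block. By (G2), $\xi_n^*$ is then, up to a factor $1+O(\vartheta^h)$, the conditional mean of $\xi_n$ given that one block. The mean of the latter is $\bar\xi$.

We group the indices $n$ by the nearest even block. We apply Lemma~\ref{lem:balance} with $K=2\ell h$, giving each even block the reference law $b\mapsto\mu(I_b)$. With probability at least $1-2^{-k}$ we obtain
\begin{equation}\label{eq:step1}
\sum_n\xi_n^*(R)=j\ell\,\bar\xi(R)+O(h^2m^3)
\end{equation}
for all $j$ and all grid rectangles $R$.

\emph{Step 2: the odd blocks.} Now fix the even blocks. If the window of $n$ meets no odd block, then $\xi_n=\xi_n^*$. We group the other indices by the odd block which their window meets. We apply Lemma~\ref{lem:balance} with the reference laws $Q_i+\pi$, which are probability measures by the choice of $c_0$. With probability at least $1-2^{-k}$,
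\begin{equation}\label{eq:step2}
\sum_n\xi_n(R)=\sum_n\xi_n^*(R)+\sum_{i<j,\ i\text{ odd}}\pi_i(R)+O(h^2m^3).
\end{equation}
Here the signed measure $\pi_i$ is defined like $\Pi_i$, with $\xi_n$ in the place of $\phi_n$. Since $|\pi|\le Q_i$, we have $\sum_i|\pi_i|\le\sum_n\xi_n^*$.

In both steps each block, given those chosen earlier, takes the value $b$ with probability $O(\mu(I_b))$. This proves ($i$).

\emph{Step 3: removing the approximations.} By ($i$) and (G3), with probability at least $1-2^{-m}$ every $h-1$ consecutive digits of the word include one larger than $(\log m)^{1/2}$. Then the terms with $r\ge h$ in~\eqref{eq:alt} vanish for the $\alpha$ considered. So $\chi_n^\alpha\one[t_n<\gamma]$ is given by~\eqref{eq:phi} with $t$ in the place of $\bar t$.

This replacement moves the points~\eqref{eq:points} by at most $2^{1-h}\le2^{-k}$. Passing from $[\alpha,2]\times[0,\gamma)$ to a grid rectangle moves its sides by $O(2^{-k})$. Both changes concern only strips of width $O(2^{-k})$ around the lines with coordinates $\alpha$ and $\gamma$. These strips have $\bar\xi$-mass $O(h^22^{-k})$. By~\eqref{eq:step1} and~\eqref{eq:step2}, their mass under $\sum\xi_n$ and under $\sum|\pi_i|$ is $O(h^2m^3)$. For the same reasons, the mean of $\phi_n(\alpha,\gamma)$ under $\mu$ is $\nu_\alpha([0,\gamma))+O(2^{-2m})$. Now ($ii$) follows from~\eqref{eq:step1} and~\eqref{eq:step2}.
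\end{proof}

To obtain real numbers, we let $m$ run over the large powers of $2$ and choose a perturbation for each $m$. We concatenate independent copies of the words of Proposition~\ref{prop:word}. After the word belonging to $m$ we may insert a string of at most $2^m$ digits $1$, of a length fixed in advance. Let $x$ be the random number with the resulting expansion. Note that the position $n$ of a digit in the word belonging to $m$ satisfies $2^{m/2}\le n\le2^{m+o(m)}$, except in the first word.

\begin{lem}\label{lem:dim}
Almost surely, property {\rm($ii$)} holds for all large $m$. Every set which contains $x$ with probability $1$ has dimension $1$.
\end{lem}

\begin{proof}
The first statement is the Borel--Cantelli lemma. Among the first $n$ digits there are $o(n)$ blocks and $o(n)$ inserted digits. By ($i$) and (G1), $\mathbb P(x\in I_u)\le e^{o(n)}|I_u|$ for $|u|=n$. Let $B$ be a short interval, and take $n=\lceil2\log_2(1/|B|)\rceil$. The $I_u$ which meet $B$ have total length at most $3|B|$. So $\mathbb P(x\in B)\le|B|^{1-o(1)}$, and the mass distribution principle applies.
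\end{proof}

\section{The sharpness of the exponent}
We can now describe all pairs of orders which occur. The idea is to perturb $\mu$ by exchanging what precedes two stretches of digits, in a way which $G_\beta$ hardly notices.

\begin{thm}\label{thm:sharp}
Let $\alpha\ne\beta$. A pair $(s',s)\in[0,1]^2$ equals $(e_\alpha(x),e_\beta(x))$ for some irrational $x$ if and only if
\[
s'\ge\big(1-d(\alpha,\beta)\big)s\qquad\text{and}\qquad s\ge\big(1-d(\beta,\alpha)\big)s' .
\]
Each such pair is attained on a set of Hausdorff dimension $1$.
\end{thm}

\begin{proof}
The conditions are necessary by Theorem~\ref{thm:transfer}. For the converse we may assume that $s'\le s$. We use the random number of Lemma~\ref{lem:dim}, inserting $\lceil2^{(1-s)m}\rceil$ digits $1$ after the word belonging to $m$. During such a string the orbit avoids $(0,\frac12)$. By~\eqref{eq:key} and Lemma~\ref{lem:compare}, this gives $e_\alpha(x)\le s$ and $e_\beta(x)\le s$. If $s'=s$, we take $\pi=0$ and are done.

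Let $s'<s$. Then $d=d(\alpha,\beta)>0$, and so $\alpha<\frac12$. Let $J$ be as in \S3. Fix an integer $A>1/\min(\alpha,\beta)$; it exceeds all digits which occur in $K_\alpha$. Choose a digit $p$ such that
\[
K'=\{y\in K_\alpha:1/(p+y)\in J\}
\]
has dimension $d$. Put $\epsilon=2^{-sm}$.

\emph{Step 1: two ways of leaving $[\alpha,1)$.} Call a word $u$ \emph{branching} if $|I_u|\ge\epsilon$ and there are points $y\in K'\cap I_{ua}$ and $y'\in K'\cap I_{ua'}$ with digits $a<a'$. At least $\epsilon^{-d+o(1)}$ intervals of length less than $\epsilon$ are needed to cover $K'$. In the tree of initial words of points of $K'$, each vertex has fewer than $A$ children. So there are at least $\epsilon^{-d+o(1)}$ branching words. Since $s-s'\le sd$, we can select $M=2^{(s-s')m+o(m)}$ of them. They have length $O(m)$.

For each selected $u$, consider the two intervals
\[
I_{u,a+1,A}\qquad\text{and}\qquad I_{u,a,1,A}.
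\]
Both have measure $\gg\epsilon$. They lie on the two sides of the rational number $[0;u,a+1]$, and their closed convex hull lies strictly between $y$ and $y'$. Hence the first $|u|$ images of the hull, and the hull itself, lie above $\alpha$. Also $1/(p+z)\in J$ for all $z$ in the hull.

An orbit starting in the first interval first falls below $\alpha$ at time $|u|+1$. For the second interval this time is $|u|+2$. We write $B_u^+$ for the interval with the even time, and $B_u^-$ for the other. The hulls belonging to different $u$ have disjoint interiors. Indeed, for an irrational point of the hull, the digits before the first digit $\ge A$ form an expansion of $[0;u,a+1]$, and this number determines $u$.

\emph{Step 2: the perturbation.} Let $\mu_u^\pm$ be the law of the first $\ell-2$ digits under $\mu$ conditioned on $B_u^\pm$. Consider the two words
\[
v=(A,p),\qquad v'=\begin{cases}(A,A),&\text{if }\alpha<\beta;\\ (A,1),&\text{if }\alpha>\beta,\end{cases}
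\]
and put
\[
\pi=c_1\epsilon\sum_u(\delta_v-\delta_{v'})\otimes(\mu_u^+-\mu_u^-).
\]
By (G1), this is a perturbation if the constant $c_1>0$ is small enough.

Number the digits so that a given odd block starts with $a_1$. On the support of $\pi$ we have $\bar t_0<\min(\alpha,\beta)$. Moreover $\bar t_1\in J$ when the block starts with $v$. When it starts with $v'$, we have $\bar t_1<\alpha$ if $\alpha<\beta$, and $\bar t_1>\alpha$ if $\alpha>\beta$. In both cases, passing from $v$ to $v'$ changes $\one[\bar t_1\ge\alpha]$ but not $\one[\bar t_1\ge\beta]$.

\emph{Step 3: its effect.} Let $\theta\in\{\alpha,\beta\}$. We compute the contribution to $\Pi_j(\theta,\gamma)$ of the $r$-th term of $\phi_n(\theta,\gamma)$.
\begin{enumerate}
\item If $n-r\ge2$, the term does not depend on the choice between $v$ and $v'$. It contributes $0$.
\item If $n-r\le0<n$, the term vanishes, because $\bar t_0<\theta$.
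\item Let $n\le0$ or $(n,r)=(1,0)$. There are $O(h^2)$ such terms. Once $v$ or $v'$ is fixed, each $\bar t_i$ with $i\le1$ is a monotone function of $t_2$. So the term is, up to sign, the indicator of an interval in $t_2$. It is constant on all the hulls but at most two. These terms together contribute $O(h^2\epsilon)$.
\item The remaining terms have $n=r+1$ and $r\ge1$. Their sum is
\[
\one[\bar t_1\ge\theta]\sum_{r=1}^{h-1}(-1)^r\,\one[\bar t_2,\ldots,\bar t_r\ge\theta]\,\one[\bar t_{r+1}<\gamma].
\]
For $\theta=\beta$ this is the same for $v$ and $v'$, and it contributes $0$. For $\theta=\alpha$ it contributes $O(h\epsilon M)$. If also $\gamma=\alpha$, then the sum over $r$ equals $-1$ for $t_2\in B_u^+$ and $+1$ for $t_2\in B_u^-$.
\end{enumerate}
Consequently, for all odd $j$ and all $\gamma$,
\begin{gather*}
\Pi_j(\beta,\gamma)=O(h^2\epsilon),\qquad \Pi_j(\alpha,\gamma)=O(h^2\epsilon M),\\
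\Pi_j(\alpha,\alpha)=\pm2c_1\epsilon M+O(h^2\epsilon),
\end{gather*}
with a sign which does not depend on $j$.

Recall that $\epsilon=2^{-sm}$ and $\epsilon M=2^{-s'm+o(m)}$. By Proposition~\ref{prop:word}, almost surely $\Delta_N^\beta\le N^{1-s+o(1)}$ and $\Delta_N^\alpha\le N^{1-s'+o(1)}$. Since $M/h^2\to\infty$, we also have $\Delta_N^\alpha\ge N^{1-s'+o(1)}$ when $N$ is the end of a word. Thus $e_\beta(x)=s$ and $e_\alpha(x)=s'$, and Lemma~\ref{lem:dim} gives the dimension.
\end{proof}

\begin{rem}{\rm
The set $K_{1/3}$ consists of the numbers with digits $1$ and $2$ only, and its dimension is $0.53128\ldots$; see~\cite{JP}. So among the numbers with $e_1(x)=\frac12$, the least value of $e_{1/3}(x)$ is $0.2343\ldots$. As $\alpha\to0$ we have $d(\alpha,1)=\dim K_\alpha\to1$, and the least value of $e_\alpha(x)$ tends to $0$.\hfill$\triangle$}
\end{rem}

\section{Some applications}
\subsection{Parameters with the same orders of normality}

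\begin{thm}\label{thm:classes}
Let $\alpha<\beta$. Then $e_\alpha(x)=e_\beta(x)$ for all irrational $x$ if and only if $\dim(\cE\cap[\alpha,\beta])=0$. In particular, $e_\alpha=e_1$ if and only if $\alpha\ge\alpha_*$.
\end{thm}

\begin{proof}
The first statement follows from Theorems~\ref{thm:bif} and~\ref{thm:sharp}. For the second we need that $\dim K_\alpha>0$ exactly when $\alpha<\alpha_*$. This belongs to the theory developed in~\cite{BCIT,CT2}; we give the short argument.

Let $\tau$ be the map of $K_{1/3}$ induced by the substitution $1\mapsto2$, $2\mapsto211$. Both images have odd length, and $[0;2,2,\ldots]>[0;2,1,\ldots]$. So $\tau$ is increasing. It fixes $\alpha_*$, and it maps $K_\gamma$ into $K_{\tau(\gamma)}$ for $\gamma\in K_{1/3}$ with first digit $2$. Take $\gamma=\min K_{1/3}$, so that $K_\gamma=K_{1/3}$. Then $\tau^k(\gamma)\to\alpha_*$. If $\alpha<\alpha_*$, it follows that $K_\alpha\supset\tau^k(K_{1/3})$ for large $k$, and so $\dim K_\alpha>0$.

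In a point of $K_{\alpha_*}$, the digits $2,1$ must be followed by $1,2$. So every such point other than $[0;1,1,\ldots]$ has an iterate of the form $\tau(y)$, and then $y\in K_{\alpha_*}$ by monotonicity. By induction, for each $k$ all but countably many points of $K_{\alpha_*}$ have an iterate in $\tau^k(K_{1/3})$. This set consists of the concatenations of two words whose lengths tend to infinity with $k$. Its dimension tends to $0$, and so $\dim K_{\alpha_*}=0$.
\end{proof}

\subsection{One number for all $\alpha$}

\begin{thm}\label{thm:all}
There is a set of Hausdorff dimension $1$ of numbers $x$ such that, for every $\alpha_0>0$,
\[
\sup_{\alpha_0\le\alpha\le1}D_N^\alpha(x)=O\Big(\frac{(\log N)^5(\log\log N)^2}{N}\Big).
\]
\end{thm}

\begin{proof}
In Lemma~\ref{lem:dim} take $\pi=0$ and insert no digits. Almost surely, for all large $m$, the word belonging to $m$ changes $E_n^\alpha$ by $O(m^5(\log m)^2)$, uniformly in $\alpha\ge\alpha_0$. We sum over the powers of two $m\le2\log_2N$ and apply Lemma~\ref{lem:compare}.
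\end{proof}

\subsection{A lower bound for every number}
Finally we show that some loss is unavoidable. The reason is that a single point $t_n$, lying between two close parameters, can reverse the alternation in~\eqref{eq:rec} along a long stretch of the orbit. We combine this with the method of oscillations of Schmidt~\cite{S}. For a function $f$ on a finite set $T$ we write $\osc_Tf=\max_Tf-\min_Tf$.

\begin{lem}\label{lem:osc}
Let $T_1,T_2\subset T$. Suppose that $(f-f')(n_2)\ge(f-f')(n_1)+\omega$ for all $n_1\in T_1$ and $n_2\in T_2$. Then
\[
\osc_Tf+\osc_Tf'\ge\omega+\frac12\sum_{i=1}^2\big(\osc_{T_i}f+\osc_{T_i}f'\big).
\]
\end{lem}

\begin{proof}
Let $f$ attain its maximum over $T_1$ at $n_1$, and its minimum over $T_2$ at $n_2$. Then
\[
\osc_Tf\ge\osc_{T_1}f+\osc_{T_2}f+f(n_2)-f(n_1),\qquad \osc_Tf'\ge f'(n_1)-f'(n_2).
\]
We add these inequalities. Then we exchange $f$ with $f'$ and $T_1$ with $T_2$, and take the average of the two results.
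\end{proof}

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ such that, for every irrational $x$,
\[
\limsup_{N\to\infty}\frac{N\,D_N^\alpha(x)}{(\log N)^2}\ge c
\]
holds for uncountably many $\alpha\in(\frac15,\frac14)$.
\end{thm}

\begin{proof}
We may assume that $\Delta_N^1\le N^{1/20}$ for all large $N$. Otherwise the conclusion holds for every $\alpha$, by~\eqref{eq:key} and Lemma~\ref{lem:compare}.

Let $Z$ be the Cantor set of the numbers $[0;4,1,b_1,1,b_2,\ldots]$ with all $b_i\in\{2,3\}$. For $\alpha\in Z$, let $u_k(\alpha)=(4,1,b_1,\ldots,1,b_k)$. For such words we have
\[
49^{-k}\ll|I_{u_k}|\le4^{-k},\qquad \mu(I_{u_{k+1}})\le\tfrac14\mu(I_{u_k}).
\]
Put $B=(\frac12,1)$ and $f_\alpha(n)=E_n^\alpha(B)$.

\emph{Step 1: the variation of $\nu_\alpha(B)$.} Let $\alpha<\alpha'$ be points of $Z$ with the same $u=u_k$ and with different $b_{k+1}$. Then $\alpha'-\alpha\gg|I_u|$. By~\eqref{eq:nudiff},
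\[
\nu_\alpha(B)-\nu_{\alpha'}(B)=\int_\alpha^{\alpha'}\sum_{j=1}^{r(t)}(-1)^j\,\one[G^j(t)\in B]\,d\nu_{\alpha'}(t),
\]
where $r(t)$ is the first $j\ge1$ with $G^j(t)<\alpha$. For $t\in I_u$, the points $G(t),\ldots,G^{2k}(t)$ have first digits $1,b_1,\ldots,1,b_k$. So they exceed $\alpha$, and the first $2k$ terms have sum $-k$. By (G1) and (G3), the integral of the other terms is $O(|I_u|)$. Since $\nu_{\alpha'}\asymp\mu$, for large $k$ we get
\begin{equation}\label{eq:drift}
|\nu_\alpha(B)-\nu_{\alpha'}(B)|\gg k\,|I_u| .
\end{equation}

\emph{Step 2: the growth of the oscillation.} Fix a cylinder $Z_0$ of $Z$, and let $\alpha\in Z_0$ be random, with the free $b_i$ independent and uniform. Let $N$ be a large power of $2$, and put $K=\lfloor\frac1{20}\log_2N\rfloor$. For $u=u_k(\alpha)$ with $K\le k\le2K$, let $L(u)$ be the largest power of $2$ not exceeding $1/(16\mu(I_u))$. Then $N^{1/10}\ll L(u)\le N^{3/5}$. Divide $\{0,\ldots,N-1\}$ into consecutive intervals $T$ of length $L(u)$. Let $\Omega_k$ be the mean of $\osc_Tf_\alpha$ over these intervals and over $\alpha$.

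Let $K<k\le2K$ and fix $u=u_k$. The number of $n<N$ with $t_n\in I_u$ is at most $N\mu(I_u)+N^{1/20}\le N/(8L(u))$. Call $T$ \emph{free} if it is not the first interval, and if neither $T$ nor its predecessor contains such an $n$. At least half of the intervals are free.

Let $\alpha'$ be obtained from $\alpha$ by changing $b_{k+1}$, and let $T$ be free. Since $\Delta_N^1\le N^{1/20}$, the predecessor of $T$ contains an $n$ with $t_n<\frac15$. Then $\chi_{n+1}^\alpha=\chi_{n+1}^{\alpha'}=1$. From there until the end of $T$ no point of the orbit lies between $\alpha$ and $\alpha'$, so $\chi^\alpha=\chi^{\alpha'}$ on $T$. Therefore $f_\alpha-f_{\alpha'}$ is an affine function on $T$. By~\eqref{eq:drift}, its slope has absolute value $\gg k/L(u)$.

Let $T_1,\ldots,T_4$ be the quarters of $T$. We apply Lemma~\ref{lem:osc} to $T_1,T_3$ and to $T_2,T_4$, and obtain
\[
\osc_Tf_\alpha+\osc_Tf_{\alpha'}\ge c'k+\frac14\sum_{i=1}^4\big(\osc_{T_i}f_\alpha+\osc_{T_i}f_{\alpha'}\big)
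\]
with an absolute $c'>0$. If $T$ is not free, the same inequality holds trivially without the term $c'k$. Since $L(u_{k-1})\le L(u_k)/4$, each quarter is a union of the intervals used for $\Omega_{k-1}$. Averaging gives $\Omega_k\ge\Omega_{k-1}+c'k/4$. Hence $\Omega_{2K}\gg(\log N)^2$, with an absolute constant.

\emph{Step 3: the choice of $\alpha$.} By Step 2, there is an absolute $c''>0$ such that $\max_{n\le N}|f_\alpha(n)|>c''(\log N)^2$ for a set of $\alpha\in Z_0$ of positive probability. Take such an $\alpha$ different from all $t_n$. For each $n\le N$ the function $\alpha\mapsto f_\alpha(n)$ is continuous at this point, so the inequality holds on an open subset of $Z_0$.

As $Z_0$ was arbitrary, for every $N_1$ the set of $\alpha\in Z$ with $\Delta_N^\alpha>c''(\log N)^2$ for some $N\ge N_1$ contains a dense open subset of $Z$. By Baire's theorem, uncountably many $\alpha$ have this property for all $N_1$. Lemma~\ref{lem:compare} completes the proof.
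\end{proof}

\end{document}
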